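\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\np}{\nu_{\parallel}}
\begin{document}

\title{Recycling in Nonequilibrium Simulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Histories of the contact process can be assembled from stored pieces, each used
many times. The resulting scheme is unbiased, covers the whole critical window
in one run without weights, and obeys exact bounds on variance and cost.
Evaluated with the scaling theory of directed percolation, these bounds show
that the work needed to measure the spreading exponents at time $t$, at high
precision, falls from $t^{1.68}$ (with reweighting) to $t^{0.69}$ in two
dimensions, and from $t^{1.84}$ to $t^{0.84}$ in three. At fixed creation rate
the work is of order $t^{2/\nu_{\parallel}}$, the Cram\'er--Rao limit.
The analysis is theoretical; no simulations are reported.
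\end{abstract}

\maketitle

Reweighting lets a single simulation serve for a range of parameter values
\cite{fs}. Dickman carried the idea out of equilibrium by attaching weights to
sequences of events \cite{dickman}. Later work treated other Markov processes,
multiple histograms and steady states \cite{ext}, and Vojta used the method to
obtain $\lambda_c=1.316835(1)$ for the three-dimensional contact process
\cite{vojta}. Grassberger and Zhang handle all parameter values at once by
propagating thresholds instead of weights \cite{gz}. Improved estimators and
multispin coding bring further savings \cite{tricks}. In all of these
approaches, however, each independent surviving trial is grown step by step,
at a cost proportional to its mass in space-time. Here I show how to avoid this
cost: short pieces of history are simulated once, reduced to the connections
they provide, and recycled in many trials. Building long samples out of short
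ones goes back to the dimerization of self-avoiding walks \cite{alex}. It is
also the basis of divide-and-conquer Monte Carlo, for which unbiasedness and a
central limit theorem are known \cite{dac}. The new ingredients are a
representation that makes recombining much cheaper than simulating, a
finite-sample variance bound, and an arrangement in which the leading noise due
to recycling is just a shift of the critical point, and so cancels from the
exponents.

I consider the contact process (CP) in $d\le3$ dimensions. A particle dies at
rate 1, and at rate $\lambda$ tries to place an offspring on a randomly chosen
neighboring site, succeeding if that site is empty. For a single initial
particle, the survival probability, mean population and mean-square spread
behave at the critical point as \cite{torre,gz}
\begin{equation}
P\sim t^{-\delta},\qquad n\sim t^{\eta},\qquad R^2\sim t^{z},\qquad
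\partial_\lambda\ln P\sim\partial_\lambda\ln n\sim t^{1/\np},
\label{laws}
\end{equation}
with $dz/2=\eta+2\delta$. The same orders of magnitude hold throughout the
critical window $|\lambda-\lambda_c|\lesssim t^{-1/\np}$. (The symbol $\lesssim$
denotes an inequality up to a constant factor.)

As a measure of efficiency I use $W$, the mean computational work multiplied by
the relative variance, so that a relative error $\epsilon$ costs $W/\epsilon^2$.
It is easy to see what limits reweighting. Let trials be drawn from any law $Q$
and given the weight $\omega$ that restores the CP. Let $r$ be the number of
events in a trial, and $I$ the indicator of survival. The Schwarz inequality gives
\[
\langle r\rangle_Q\,\langle\omega^2I\rangle_Q\ge P^2\langle\sqrt r\rangle_s^2,
\qquad P^2\le Q_s\langle\omega^2I\rangle_Q ,
\]
where $\langle\cdot\rangle_s$ is the CP average over surviving trials, and $Q_s$
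is the survival probability under $Q$. The estimator $\omega I$ therefore has
\begin{equation}
W\ge(1-Q_s)\,\langle\sqrt r\rangle_s^2\sim t^{1+\eta+\delta}.
\label{old}
\end{equation}
The last step uses the fact that a surviving trial carries about
$t^{\eta+\delta}$ particles, and that $1-Q_s\ge1/(1+\lambda_0)$ when sampling at
rate $\lambda_0$. Reweighting thus saves repeating the study at several rates,
but does not change the power of $t$. Nor does it span the critical window:
its range, $\delta\lambda\sim r^{-1/2}$ \cite{dickman}, is narrower, since
$1+\eta+\delta>2/\np$ (see Table~\ref{tab}).

To describe the new scheme, take a periodic lattice of $N=L^d$ sites, with $L$ a
fixed multiple of $t^{z/2}$, and a rate $\lambda_+$ at the top of the critical
window. In the graphical construction \cite{harris}, each site bears death marks
at rate 1 and sends arrows to random neighbors at rate $\lambda_+$. Give each
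arrow a label, uniform on $(0,\lambda_+)$. The arrows with labels $\le\lambda$
then generate the CP at rate $\lambda$. I call a time interval of this
construction a {\it slab}. Following the idea of Ref.~\cite{gz}, let
$\ell_X(x,y)$ be the smallest $\lambda$ at which site $x$ at the bottom of slab
$X$ is connected to site $y$ at its top ($\ell_X=\infty$ if there is no
connection at $\lambda_+$). Stacking $X'$ on $X$ gives
\begin{equation}
\ell_{XX'}(x,y)=\min_{x'}\max\{\ell_X(x,x'),\ell_{X'}(x',y)\}.
\label{comp}
\end{equation}

Let $\tau_0$ and $t=2^H\tau_0$ be powers of two, and form a binary tree with
levels $k=0,\dots,H$. Level $k$ has $m_k=2^{H-k}$ nodes, each holding a pool of
$\kappa_k$ slabs of duration $\tau_k=2^k\tau_0$. The slabs at level 0 are
simulated independently. Each slab at a higher node is made as follows: draw
one slab at random from the pool of each of the two child nodes, translate each
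by a random lattice vector, {\it toss a coin to decide which comes first}, and
stack them. An observable $f$ is measured on each slab at the root, and
$\overline f$ denotes the average over the root pool.

For $P(t)$, $f$ is the fraction of bottom sites connected to the top at rate
$\lambda$. For $n(t)$, choose a seed at random from the set $U$ of bottom sites
that survive at $\lambda_+$, and multiply the number of its descendants at rate
$\lambda$ by $|U|/N$ (with $f=0$ if $U$ is empty). The product $nR^2$ is treated
likewise. One may also measure on the first half or quarter of the root slab,
and form linear combinations.

The two slabs joined in any step come from disjoint subtrees, and so are
independent. By induction, every slab is an exact realization of the CP. Hence
$\overline f$ is an unbiased estimator of $F=\langle f\rangle$, simultaneously
for all $\lambda\le\lambda_+$.

Different root slabs are of course correlated. To quantify this, divide
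$[0,t]$ into $m_k$ intervals of duration $\tau_k$, and define
\begin{equation}
G_k(X)=\sum_{j=1}^{m_k}
\langle f\,|\,\text{interval $j$ holds a random translate of $X$}\rangle,
\qquad \sigma_k^2=\Var G_k ,
\label{G}
\end{equation}
with $G_H=f$. Let $K_k=m_k\kappa_k$ be the total number of slabs at level $k$,
and $a=\sum_k1/\kappa_k$. Then, for any pool sizes,
\begin{equation}
(1-a)\sum_{k=0}^H\frac{\sigma_k^2}{K_k}\;\le\;\Var\overline f\;\le\;
\sum_{k=0}^H\frac{\sigma_k^2}{K_k}+a^2\Var f .
\label{var}
\end{equation}

To prove Eq.~(\ref{var}), note that a root slab has exactly one ancestor at each
node $v$. Let $Z_v$ be the random input used to make that ancestor: marks and
arrows at level 0, translations and a coin at higher levels, and, at the root,
the choice of seeds as well. The $Z_v$ are independent, so $f$ has an orthogonal
(Hoeffding) decomposition \cite{hoeff}, $f=\sum_Sf_S$. Here $S$ runs over sets of
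nodes, and $f_S$ depends only on the $Z_v$ with $v\in S$ and has mean zero in
each of them. Now pick two root slabs independently. Their inputs are equal at
nodes where their ancestors coincide, and independent elsewhere. Thus
\begin{equation}
\Var\overline f=\sum_{S\ne\emptyset}q(S)\,\langle f_S^2\rangle ,
\label{hoef}
\end{equation}
where $q(S)$ is the probability that the ancestors coincide at every node of $S$.

If the ancestors coincide at a node, they do so throughout its subtree. If they
differ, they coincide at each child with probability $1/\kappa$, independently,
$\kappa$ being the size of the child's pool. Let $v$ be the lowest node whose
subtree contains $S$, and let $b(S)\le a$ be the sum of $1/\kappa$ over the path
from the root to $v$, inclusive. The probability of coincidence at $v$ is
$1-\prod(1-1/\kappa)$, which lies between $(1-a)b$ and $b$. Suppose instead that
the ancestors differ at $v$ but coincide on $S$. Then $v\notin S$, so $S$ has a
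node in each of the two subtrees below $v$. Coincidence at these two nodes
requires two independent events, each of probability at most $a$. Therefore
\[
(1-a)\,b(S)\le q(S)\le b(S)+a^2 .
\]
Exchanging the order of summation,
\[
\sum_{S\ne\emptyset}b(S)\langle f_S^2\rangle
=\sum_v\frac1{\kappa_v}\sum_{\emptyset\ne S\subset T_v}\langle f_S^2\rangle
=\sum_v\frac1{\kappa_v}\Var\langle f\,|\,Z_{T_v}\rangle ,
\]
where $T_v$ is the subtree with root $v$. The coins tossed above a node of level
$k$ send its slab to each of the $m_k$ intervals with equal probability, so that
$\langle f|Z_{T_v}\rangle=G_k/m_k$. The $m_k$ nodes of this level contribute
$\sigma_k^2/K_k$ in all, and Eq.~(\ref{var}) follows.

Recycling pays only if slabs can be stacked cheaply, and the full matrix
$\ell_X$ is needlessly large. I store a slab of duration $\tau$ as a layered
graph, with layers at the times $0,1,2,4,\dots,\tau/2$ and at their mirror
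images $\tau,\tau-1,\tau-2,\tau-4,\dots$. Consecutive layers are joined by links
carrying their thresholds. Only links lying on a path from bottom to top at
rate $\lambda_+$ are kept, which leaves $\ell_X$ unchanged. A link from time $t'$
to $t'+u$ must be reachable from below, be present, and lead to the top. These
conditions involve disjoint time intervals, and by self-duality the first has
probability $P(t')$. The mean number of such links is thus exactly
$NP(t')\,n(u)\,P(\tau-t'-u)$, with $P$ and $n$ evaluated at $\lambda_+$.

To stack two slabs of duration $\tau$, concatenate their graphs and remove
useless links by one forward and one backward sweep. Then eliminate the layers
at times $\tau\pm u$, for $u=1,2,4,\dots,\tau/4$ in that order, using
Eq.~(\ref{comp}). What remains is the stored form for duration $2\tau$. Each
elimination joins two intervals of length $u$. With hashing, its cost is the
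number of two-link paths across them, whose mean is
$NP(\tau-2u)\,n(u)^2P(\tau)$. Since $P$ is decreasing, the mean cost of
translating, sweeping and eliminating obeys
\begin{equation}
C_{k+1}\lesssim NP(\tau/2)\Big\{n(1)+\sum_{u=1,2,4,\dots}^{\tau/4}
\big[P(u)\,n(u)+P(\tau/2)\,n(u)^2\big]\Big\},\qquad\tau=\tau_k .
\label{cost}
\end{equation}
Measuring $f$, for all $\lambda$, takes only a few more sweeps.

A slab at level 0 is grown from the full lattice, generating marks and arrows
only where they are needed. This yields the links between integer times at a
mean cost $O(1)$ per occupied site. After pruning, intervals are joined in pairs
until only the stored layers remain. There are at most $\tau_0/u$ joins of
length $u\le\tau_0/8$, each of mean cost at most $NP(\tau_0/4)n(u)^2$. Inserting
Eq.~(\ref{laws}) here and in Eq.~(\ref{cost}), and using $0<\eta<1/2$, one finds
$C_0\lesssim N\tau_0^{1-\delta}$ and, for $k\ge1$,
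\begin{equation}
C_k\lesssim N\tau_k^{\max(-\delta,\,2\eta-2\delta)}=N\tau_k^{\,w-dz/2},
\qquad w\equiv\max(\eta+\delta,\,3\eta).
\label{w}
\end{equation}

As in multilevel Monte Carlo \cite{giles}, the sum in Eq.~(\ref{var}) is
minimized at given cost by taking $K_k\propto\sigma_k/\sqrt{C_k}$. It then equals
$\epsilon^2F^2$ at a cost $W/\epsilon^2$, where
\begin{equation}
W=\frac1{F^2}\Big(\sum_{k=0}^H\sigma_k\sqrt{C_k}\Big)^2 .
\label{W}
\end{equation}
Raising each $\kappa_k$, if necessary, to $(H+1)/\epsilon$ reduces the last term
of Eq.~(\ref{var}) to at most $\epsilon^2\Var f$. The added cost is
$O[(H+1)\epsilon^{-1}\sum_km_kC_k]$, which is negligible as $\epsilon\to0$; I
return to it below.

Equations (\ref{var}), (\ref{cost}) and (\ref{W}) involve no scaling assumption.
To evaluate $\sigma_k$ I now appeal to the renormalization group description of
directed percolation \cite{jt}, which is standard but not mathematically proved.
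Observe that $G_k$ is a response function. If the law of every slab of duration
$\tau=\tau_k$ is multiplied by $1+\theta\phi(X)$, with $\langle\phi\rangle=0$,
then $dF/d\theta=\langle\phi\,G_k\rangle$ at $\theta=0$. Thus $\sigma_k$ is the
largest response to a perturbation with $\langle\phi^2\rangle=1$, and it is
attained by a $\phi$ with all the symmetries of the lattice. A slab consists of
about $N/\tau^{dz/2}$ nearly independent cells, so the strength of such a
perturbation, per cell, is
\[
g_k=(\tau^{dz/2}/N)^{1/2}.
\]
The perturbation preserves the absorbing state and is uniform in space. It is
also uniform in time, on scales beyond $\tau$; this is the purpose of the coins.
Only one perturbation of this type is relevant at the fixed point. Its effect is
that of shifting $\lambda$ by an amount $\Lambda_k\sim g_k\tau^{-1/\np}$,
{\it the same for all observables}. The other effects (changes in the units of
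length, time and density, and in irrelevant fields) are not amplified, and are
$O(g_k)$.

One must also allow for terms in $\phi$ that couple distant cells of the same
slab. Disturbing one cell changes $\ln F$ by about $(\tau/t)^x$, with
$x=1+dz/2-1/\np$, since disturbing all $(t/\tau)^{1+dz/2}$ cells within a
correlation volume must give $(t/\tau)^{1/\np}$. Terms coupling $j$ cells at
separations of order $t^{z/2}$ therefore contribute
\[
(t/\tau)^2\,(t/\tau)^{jdz/2}\,(\tau/t)^{2jx}\sim g_k^2\,(t/\tau)^{\zeta_j},
\qquad \zeta_j=2+\frac{dz}2-j\Big(2+\frac{dz}2-\frac2{\np}\Big),
\]
to $\sigma_k^2/F^2$. The three factors come from the sum over intervals in
Eq.~(\ref{G}), the number of sets of $j$ cells, and the squared response. Cells
that are closer together act on larger scales as a single disturbance, and only
modify $\Lambda_k$. For $j=1$ we recover the shift of $\lambda$, as
$\zeta_1=2/\np$. The $\zeta_j$ decrease with $j$, and
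$\zeta_2=-0.33$, $-0.04$ and $0.04$ for $d=1$, 2 and 3. With
$\zeta=\max(0,\zeta_2)$, the scaling form is thus
\begin{equation}
\frac{G_k-\langle G_k\rangle}{F}=\Lambda_k\,\partial_\lambda\ln F+Y_k,\qquad
\langle\Lambda_k^2\rangle\lesssim g_k^2\,\tau_k^{-2/\np},\qquad
\langle Y_k^2\rangle\lesssim g_k^2\,(t/\tau_k)^{\zeta}.
\label{scal}
\end{equation}
The precise value of $\zeta$ hardly matters: Eqs.~(\ref{W1}) and (\ref{W2})
below need only $\zeta<w$. (For planar isotropic percolation, it is a theorem
that the variance due to one block is governed in this way by the thermal
exponent \cite{gps}.)

The form of Eq.~(\ref{scal}) can be checked exactly for critical branching, the
mean-field limit of the CP. The role of $X$ is played by the number $M$ of
descendants of one particle after time $\tau$, and
$P_j\equiv P(j\tau)=1/(1+j\tau)$ satisfies
$P_{j+1}=\langle1-(1-P_j)^M\rangle$. Linearizing this recursion, with $m=t/\tau$,
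\[
G-\langle G\rangle=\sum_{j=0}^{m-1}\Big(\frac{P_m}{P_{j+1}}\Big)^2
\big[1-(1-P_j)^M-P_{j+1}\big].
\]
For $j\ge1$ the bracket is $(M-1)P_j+O[(M^2+\tau)P_j^2]$, and the linear terms
sum to $P_m(M-1)[m/2+O(1)]$. Since $\partial_\lambda\ln P=t/2+O(1)$, we identify
$\Lambda=(M-1)/\tau$. Now $\langle(M-1)^2\rangle=2\tau$,
$\langle M^4\rangle=O(\tau^3)$, and $M>0$ with probability $P_1$. It follows that
$\langle\Lambda^2\rangle=2/\tau$, while the remainder, including the term $j=0$,
has $\langle Y^2\rangle=O(\tau)$. This is Eq.~(\ref{scal}) with $\np=1$,
$\zeta=0$ and $g^2=\tau$.

I apply these results to two kinds of measurement. In the first, $P$ or $n$ is
wanted at a given $\lambda$. The term in $\Lambda_k$ dominates
Eq.~(\ref{scal}), and with $\tau_0=1$ one has
$\sigma_k^2C_k/F^2\lesssim t^{2/\np}\tau_k^{\,w-2/\np}$. Since $w<2/\np$, the sum
in Eq.~(\ref{W}) is dominated by the lowest levels, giving
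\begin{equation}
W\lesssim t^{2/\np}.
\label{W1}
\end{equation}
This improves on Eq.~(\ref{old}) for $d=1$, 2 and 3, and is optimal in the
following sense. Suppose an estimator has access to $\lambda$ only through
tosses of a coin with bias $p=\lambda/(1+\lambda)$, and is unbiased over an
interval of $p$. By the sequential Cram\'er--Rao inequality \cite{wolf}, its
variance times the mean number of tosses is at least
$p(1-p)(\partial F/\partial p)^2$, so that $W\gtrsim t^{2/\np}$. The present
scheme belongs to this class when it is run at a single rate, with the coin
choosing between creation and annihilation (which merely rescales time by
$1+\lambda$).

The second kind of measurement is the usual goal of a spreading study: one
locates the critical point and reads off the exponents {\it from the same data}.
To be definite, let $\eta_t=\log_2[n(t)/n(t/2)]$, and define $\lambda_t$ as the
rate at which $\Psi\equiv\eta_t-\eta_{t/2}$ vanishes. Let $\Phi$ be one of the
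local slopes $\eta_t$, $\delta_t$ or $z_t$. To first order in the statistical
errors $\Delta\Phi$ and $\Delta\Psi$, the error in $\Phi(\lambda_t)$ is
\[
\Delta\Phi-\frac{\partial_\lambda\Phi}{\partial_\lambda\Psi}\,\Delta\Psi
=\sum_i\alpha_i\,\frac{\overline f_i-F_i}{F_i},
\]
where the $F_i$ are the averages entering $\Phi$ and $\Psi$. The coefficients
$\alpha_i$ are $O(1)$, because $\partial_\lambda\Psi\sim t^{1/\np}$, and by
construction
\[
\sum_i\alpha_i\,\partial_\lambda\ln F_i=0 .
\]
Apply Eqs.~(\ref{var}) and (\ref{W}) to $f=\sum_i\alpha_if_i/F_i$, omitting the
factor $1/F^2$, so that $\epsilon$ is now the absolute error in the exponent.
{\it The terms in $\Lambda_k$ cancel.} We are left with
$\sigma_k^2C_k\lesssim\tau_k^{\,w}(t/\tau_k)^{\zeta}$, the sum is dominated by
the highest levels, and
\begin{equation}
W\lesssim t^{\,w},\qquad w=\max(\eta+\delta,\,3\eta).
\label{W2}
\end{equation}
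Independent trials, reweighted or not, supply one datum per surviving cluster,
and need $W\sim t^{1+\eta+\delta}$ for the same task. The gain is a factor
$t^{0.99}$ in two dimensions and $t$ in three (Table~\ref{tab}). In the latter
case, the work per effectively independent cluster is of the order of the number
of particles in its final configuration. The error in $\lambda_t$ itself is
$\Delta\Psi/\partial_\lambda\Psi$. With the pool sizes that give Eq.~(\ref{W1}),
its variance times the work is bounded independently of $t$, instead of growing
as $t^{1+\eta+\delta-2/\np}$.

At finite $\epsilon$, the requirement $\kappa_k\ge(H+1)/\epsilon$ makes it better
to start from longer slabs. Write $m=t/\tau_0$. In a study of the exponents,
level 0 contributes $\tau_0^{1+\eta+\delta}m^{\zeta}$ to $W$, while
$\sum_km_kC_k\lesssim t^{1+\eta+\delta}m^{\delta}$. The total cost, divided by
the cost $t^{1+\eta+\delta}/\epsilon^2$ of independent trials, is then at most
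of order
\[
t^{\,w-1-\eta-\delta}+m^{\zeta-1-\eta-\delta}+\epsilon\,m^{\delta}\ln m .
\]
Choosing $m\simeq\min[\,t,\epsilon^{-1/(1+\eta+2\delta-\zeta)}]$ gives, apart from
constants and logarithms, a speedup of at least
\begin{equation}
\min\big[\,t^{1+\eta+\delta-w},\;\epsilon^{-\gamma}\big],\qquad
\gamma=\frac{1+\eta+\delta-\zeta}{1+\eta+2\delta-\zeta}.
\label{gain}
\end{equation}
The advantage thus grows as a power whenever longer times and smaller errors are
sought together. For $t\simeq3000$ and $\epsilon\simeq10^{-3}$, roughly the scale
of the two-dimensional study in Ref.~\cite{dickman}, expression (\ref{gain})
exceeds 100. The prefactor, which includes the overhead of the graph operations
and of taking $L$ large enough, must be determined by implementation.

To summarize, recycling slabs gives unbiased results for all
$\lambda\le\lambda_+$ in one run, with the variance and cost bounded by
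Eqs.~(\ref{var}) and (\ref{cost}). These statements are exact, so that error bars
from independent repetitions do not depend on any scaling argument. The
efficiency estimates (\ref{W1})--(\ref{gain}) rest on the scaling forms
(\ref{laws}) and (\ref{scal}). They imply that recycling surpasses reweighting
by a power of $t$, and by essentially a full factor of $t$ for the exponents in
two and three dimensions. I have not tested the method numerically, and offer no
new values of $\lambda_c$ or of the exponents. It needs memory for the pools,
and, unlike reweighting, requires a model defined by connections in a graphical
construction. This class includes site and bond directed percolation as well as
the CP.

\begin{table}[h]
\caption{Powers of $t$ in the work $W$, and the exponent $\gamma$ of
Eq.~(\ref{gain}). The critical exponents are taken from Ref.~\cite{jensen}
($d=1$), Ref.~\cite{dickman} ($d=2$) and Ref.~\cite{vojta} ($d=3$); the other
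columns are computed from them.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
 & & & & Reweighting & Pres.\ work, & Pres.\ work, & \\
 & & & & or thresholds & fixed $\lambda$ & exponents & \\
$d$ & $\delta$ & $\eta$ & $\np$ & $1+\eta+\delta$ & $2/\np$ & $w$ & $\gamma$\\
\hline
1 & 0.1595 & 0.3137 & 1.734 & 1.47 & 1.15 & 0.94 & 0.90\\
2 & 0.4523 & 0.2293 & 1.292 & 1.68 & 1.55 & 0.69 & 0.79\\
3 & 0.7367 & 0.1062 & 1.106 & 1.84 & 1.81 & 0.84 & 0.71\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
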